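\documentclass[a4paper]{scrartcl}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{itemsep=0pt,topsep=5pt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Abar}{\overline{A}}
\newcommand{\Bbar}{\overline{B}}
\newcommand{\Jbar}{\overline{J}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Fbar}{\overline{\F}}
\newcommand{\fin}{\mathrm{fin}}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ker}{Ker}
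\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}

\title{Galois symbols and isogenies of prime degree over a $p$-adic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hiranouchi's structure theorem for the group $K(k;\Gm,A)$ of an abelian variety with good ordinary reduction over a $p$-adic field, and for the class group $V(X)$ of a curve. The argument also shows that the Galois symbol map on $K(k;\Gm,A)/m$ is bijective for every abelian variety with good reduction.
\end{abstract}

\section{Introduction}

Fix a finite extension $k$ of $\Q_p$ with residue field $\F$. Let $X$ be a smooth, projective and geometrically connected curve over $k$, with Jacobian $J$. The class field theory of Bloch \cite{Blo81} and Saito \cite{Sai85} describes the geometric abelian coverings of $X$ in terms of
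\[
V(X)=\Ker\bigl(SK_1(X)\xrightarrow{\text{norm}}k^\times\bigr),
\qquad
SK_1(X)=\Coker\Bigl(K_2(k(X))\to\bigoplus_{x\ \mathrm{closed}}k(x)^\times\Bigr).
\]
If $X$ has a rational point, $V(X)$ is the case $A=J$ of the \textbf{Somekawa $K$-group} $K(k;\Gm,A)$ of an abelian variety $A$ over $k$. For $A$ of dimension $g\ge1$, put
\[
N=\max\{\,n\ge0\mid A[p^n]\subset A(k)\,\}
\]
and consider two conditions:
\begin{itemize}
\item[] \textbf{(Ord)} $A$ has good reduction, and its reduction $\Abar$ is ordinary;
\item[] \textbf{(Ram)} the extension $k(\mu_{p^{N+1}})/k$ is ramified.
\end{itemize}
Write $G_\fin$ for the quotient of an abelian group $G$ by its maximal divisible subgroup. Our purpose is to give a simple proof of the following theorem of Hiranouchi.

\begin{thm}[Thm.~\ref{thm:main} and Cor.~\ref{cor:main}]\label{thm:intro}
If $A$ satisfies \textbf{\textup{(Ord)}} and \textbf{\textup{(Ram)}}, then
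\[
K(k;\Gm,A)_\fin\simeq(\Z/p^N)^{\oplus g}\oplus\Abar(\F).
\]
In particular, if $X(k)\ne\emptyset$ and $J$ satisfies these conditions, then $V(X)_\fin\simeq(\Z/p^N)^{\oplus g}\oplus\Jbar(\F)$.
\end{thm}

The original statement \cite[Thm.~1.1, Thm.~4.8]{Hir21} assumes that $N\ge1$ and that $k(\mu_{p^{N+1}})/k$ is non-trivial and totally ramified, so it is contained in Theorem~\ref{thm:intro}. We obtain the theorem from two isomorphisms, valid for all $m\ge1$:
\begin{equation}\label{eq:plan}
K(k;\Gm,A)/m\ \simeq\ A[m]_{G_k}\ \simeq\ \bigl((\Z/p^N)^{\oplus g}\oplus\Abar(\F)\bigr)/m .
\end{equation}
The first is given by the \textbf{Galois symbol map} and needs only good reduction. The idea is to define this map for every isogeny, and not just for multiplication by $m$. Bijectivity then reduces to the case of an isogeny with kernel $\Z/\ell$, $\ell$ prime, where it follows from local class field theory and an index count. The second isomorphism takes a few lines of linear algebra.

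The proof in \cite{Hir21} treats the $p$-part and the prime to $p$-part separately. For the $p$-part, it determines the image of the Kummer map of $A$ in terms of unit groups, imports the computation of their Mackey products from \cite{Hir16}, and quotes the surjectivity of the Galois symbol map. It then computes the contributions of the formal group and of the special fiber, and splits the resulting extension. We need none of these steps, and we handle all primes together.

The closest later work is by Gazaki and Hiranouchi \cite{GH23}, who prove upper and lower bounds without \textbf{(Ram)} and recover the theorem from them. Following \cite{Blo81} and \cite{Som90}, they take coinvariants of the connected--\'etale sequence, as we do for the second isomorphism in \eqref{eq:plan}. Their treatment draws on the finiteness results of \cite{RS00}, the surjectivity theorem \cite[Thm.~3.3]{Som90} and the prime to $p$-part from \cite{Hir21}. When they compare the $K$-group of a general $A$ with its Tate module \cite[Lem.~3.2]{GH23}, injectivity of the Galois symbol map is a hypothesis; Theorem~\ref{thm:symbol} shows that it always holds. For the Jacobian of a curve with a rational point, the first isomorphism in \eqref{eq:plan} is already part of the Bloch--Saito theory, and injectivity is known over arbitrary fields by Spie\ss\ (\cite[Appendix]{Yam05}; see also \cite{HS26}). We use none of these results.

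Several of our tools are borrowed. Linking two symbols through a third goes back to Tate's work on $K_2$ \cite{Tat76}, and is applied to Mackey products in \cite{Hir16}. The diagram chase in Theorem~\ref{thm:symbol} is Tate's as well, in the form used for powers of $p$ in \cite[Lem.~4.2.2]{RS00} and \cite[Thm.~4.2]{Hir21}. Isogenies of degree $p$ were used by Kawachi \cite{Kaw02} to study Kummer maps of elliptic curves. The index count is a case of a formula of Schaefer \cite[Lem.~3.8]{Sch96}, and we include its proof.

\subsection*{Contents}
\begin{itemize}[label=$\circ$]
\item Section~\ref{sec:cft} contains the definitions and the facts quoted from class field theory.
\item Section~\ref{sec:Kummer} counts the cokernel of an isogeny with kernel $\Z/\ell$.
\item Section~\ref{sec:symbol} proves the two isomorphisms \eqref{eq:plan} and deduces Theorem~\ref{thm:intro}.
\end{itemize}

\subsection*{Notation}
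The letters $K$ and $L$ denote finite extensions of $k$, and $\ell$ is a prime, possibly equal to $p$. We write
\begin{itemize}
\item $O_K$, $\m_K$, $\F_K$: the ring of integers of $K$, its maximal ideal and its residue field,
\item $G_K$: the absolute Galois group of $K$,
\item $C/m$ for $C/mC$, and $C_{G_k}$ for the coinvariants of a $G_k$-module $C$,
\item $B[\phi]$: the group of geometric points of the kernel of an isogeny $\phi\colon B\to A$.
\end{itemize}
Isogenies are defined over the base field, and $\Z/\ell$ carries the trivial Galois action.

\section{Class field theory}\label{sec:cft}

\subsection*{Mackey products}

\begin{dfn}[cf.\ {\cite[Sect.~3]{RS00}}]
For an abelian variety $A$ over $k$, the \textbf{Mackey product} $M(A)=(\Gm\otimes A)(k)$ is the abelian group generated by symbols $\{a,x\}_K$, with $K/k$ finite, $a\in K^\times$ and $x\in A(K)$. The relations are bilinearity and the \textbf{projection formulas}
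\[
\{b,x\}_L=\{N_{L/K}b,x\}_K,\qquad \{a,z\}_L=\{a,N_{L/K}z\}_K
\]
for every $k$-embedding $K\hookrightarrow L$, $b\in L^\times$ and $z\in A(L)$.
\end{dfn}

The group $M(A)$ is functorial in $A$. For a finite extension $k'/k$ there are a norm $N_{k'/k}\colon M(A_{k'})\to M(A)$ and a restriction $\Res\colon M(A)\to M(A_{k'})$, given by
\[
N_{k'/k}\{a,x\}_K=\{a,x\}_K,\qquad
\Res\{a,x\}_K=\sum_i\{a,x\}_{K_i}\quad\text{where } K\otimes_kk'=\prod_iK_i .
\]
By the projection formula, $N_{k'/k}\circ\Res$ is multiplication by $\sum_i[K_i:K]=[k':k]$.

Fix $m\ge1$, and let $\phi\colon B\to A$ be an isogeny whose kernel is killed by $m$. We have the Kummer maps $\delta\colon K^\times\to H^1(K,\mu_m)$ and $\delta_\phi\colon A(K)\to H^1(K,B[\phi])$. The second sends $x$ to the class of $\sigma\mapsto\sigma y-y$, where $\phi(y)=x$, and its kernel is $\phi B(K)$.

\begin{dfn}[cf.\ {\cite[Prop.~1.5]{Som90}}]
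Put $M_\phi=M(A)/\phi M(B)$ and $H_\phi=H^2(k,\mu_m\otimes B[\phi])$. The \textbf{Galois symbol map} of $\phi$ is
\[
s_\phi\colon M_\phi\to H_\phi,\qquad \{a,x\}_K\mapsto\Cor_{K/k}\bigl(\delta(a)\cup\delta_\phi(x)\bigr).
\]
\end{dfn}

It is well defined by the projection formula for cup products. It carries $N_{k'/k}$ to corestriction and, by the double coset formula, $\Res$ to restriction (\cite[Chap.~I, Sect.~5]{NSW08}).

\subsection*{Somekawa $K$-group}
The group $K(k;\Gm,A)$ is by definition a quotient of $M(A)$. We use two of its basic properties, neither of which is special to $p$-adic fields (\cite[Prop.~1.5, Thm.~2.1]{Som90}).
\begin{enumerate}[label=\textbf{(S\arabic*)},leftmargin=*]
\item The Galois symbol map of multiplication by $m$ factors as
\[
s_m\colon M(A)/m\twoheadrightarrow K(k;\Gm,A)/m\to H^2(k,\mu_m\otimes A[m]).
\]
\item If $X$ is a smooth, projective and geometrically connected curve with $X(k)\neq\emptyset$ and Jacobian $J$, then $V(X)\simeq K(k;\Gm,J)$.
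\end{enumerate}

\subsection*{Local fields}
For the first two facts below see \cite[Chaps.~XI, XIII, XIV]{Ser79}. The third is local Tate duality \cite[Thm.~7.2.6]{NSW08}: both of its sides are dual to $\Hom(C,\Z/m)^{G_k}$.
\begin{enumerate}[label=\textbf{(L\arabic*)},leftmargin=*]
\item The group $H^2(K,\mu_\ell)$ has order $\ell$, and $\Cor_{K/k}\colon H^2(K,\mu_\ell)\to H^2(k,\mu_\ell)$ is bijective.
\item Let $\chi\in\Hom(G_K,\Z/\ell)$ cut out the extension $L/K$. For $a\in K^\times$, the class $\delta(a)\cup\chi\in H^2(K,\mu_\ell)$ vanishes if and only if $a\in N_{L/K}L^\times$. This norm group has index $[L:K]$ in $K^\times$.
\item For a finite $G_k$-module $C$ killed by $m$, we have $H^2(k,\mu_m\otimes C)\simeq C_{G_k}$.
\end{enumerate}

\section{Kummer map}\label{sec:Kummer}

In this section $A$ has good reduction, and $\phi\colon B\to A$ is an isogeny with $B[\phi]\simeq\Z/\ell$. Good reduction is invariant under isogeny (\cite[Sect.~1]{ST68}), so $B$ has it too. The Kummer map is now an embedding
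\begin{equation}\label{eq:Kummer}
\delta_\phi\colon A(K)/\phi B(K)\hookrightarrow\Hom(G_K,\Z/\ell).
\end{equation}
The character $\delta_\phi(x)$ cuts out the field $K_x:=K(y)$, where $\phi(y)=x$. Thus $K_x=K$ if $x\in\phi B(K)$, and $K_x/K$ is cyclic of degree $\ell$ otherwise.

\begin{lem}\label{lem:index}
One of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $K$, we have $[A(K):\phi B(K)]>\ell$.
\item For every $K$, we have $[A(K):\phi B(K)]=\ell$, and $K_x/K$ is unramified for all $x\in A(K)$.
\end{enumerate}
\end{lem}

\begin{proof}
Extend $\phi$ to the abelian schemes $\B\to\A$ over $O_k$. Let $d\in O_k\smallsetminus\{0\}$ be the determinant of $\Lie\phi\colon\Lie\B\to\Lie\A$ in some $O_k$-bases. Let $A_r\subset A(K)$ and $B_r\subset B(K)$ be the kernels of reduction modulo $\m_K^r$. By smoothness,
\[
[A(K):A_r]=\#\Abar(\F_K)\cdot(\#\F_K)^{(r-1)\dim A},
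\]
and likewise for $B$. Isogenous abelian varieties over a finite field have equally many points, so $[A(K):A_r]=[B(K):B_r]$. For large $r$, the logarithm identifies $\phi\colon B_r\to A_r$ with $\Lie\phi\otimes_{O_k}\m_K^r$, which is injective with cokernel of order $\#(O_K/dO_K)$. The kernel of $\phi$ on $B(K)$ has order $\ell$, so the snake lemma gives
\[
[A(K):\phi B(K)]=\ell\cdot\#(O_K/dO_K).
\]
If $d$ is not a unit, we get (i). If $d$ is a unit, then $\B\to\A$ is finite \'etale. Its fiber over $x\in A(K)=\A(O_K)$ is then finite \'etale over $O_K$, and we get (ii).
\end{proof}

\section{Galois symbol map}\label{sec:symbol}

Throughout this section, $A$ is an abelian variety over $k$ with good reduction.

\subsection*{Isogenies of prime degree}

\begin{prop}\label{prop:prime}
If $\phi\colon B\to A$ is an isogeny with $B[\phi]\simeq\Z/\ell$, then $s_\phi$ is bijective.
\end{prop}

\begin{proof}
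All symbols are taken in $M_\phi$. Identify $\mu_m\otimes B[\phi]$ with $\mu_\ell$ by $\zeta\otimes1\mapsto\zeta^{m/\ell}$. By \textbf{(L1)} and \textbf{(L2)}, the group $H_\phi$ has order $\ell$, and $s_\phi\{a,x\}_K=0$ if and only if $a=N_{K_x/K}b$ for some $b\in K_x^\times$. In that case $\{a,x\}_K=\{b,x\}_{K_x}=0$, because $x\in\phi B(K_x)$. Hence
\begin{equation}\label{eq:vanish}
\{a,x\}_K=0\iff s_\phi\{a,x\}_K=0\iff a\in N_{K_x/K}K_x^\times .
\end{equation}
The subgroups $\{K^\times,x\}_K$ and $\{a,A(K)\}_K$ consist of single symbols. So $s_\phi$ is injective on each of them, and each has order $1$ or $\ell$. The first has order $\ell$ exactly when $x\notin\phi B(K)$, and such $x$ exist by Lemma~\ref{lem:index}. We now use repeatedly that two subgroups of order $\ell$ with a common non-zero element are equal.

\begin{claim}
The group $S_K:=\{K^\times,x\}_K$ is the same for all $x\in A(K)\smallsetminus\phi B(K)$.
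\end{claim}

\begin{proof}
Let $x,x'$ be two such points. A group is never the union of two proper subgroups, so some $a\in K^\times$ has $\{a,x\}_K\ne0$ and $\{a,x'\}_K\neq0$. Then $\{K^\times,x\}_K=\{a,A(K)\}_K=\{K^\times,x'\}_K$.
\end{proof}

Thus $S_K$ has order $\ell$ and contains every symbol $\{a,x\}_K$.

\begin{claim}
We have $S_L=S_K$ for every finite extension $L/K$.
\end{claim}

\begin{proof}
We may assume that no field lies strictly between $K$ and $L$. If some $x\in A(K)$ is not in $\phi B(L)$, then
\[
S_L=\{L^\times,x\}_L=\{N_{L/K}L^\times,x\}_K\subset S_K,
\]
and we are done.

Otherwise $K_x=L$ for every $x\in A(K)\smallsetminus\phi B(K)$. Then \eqref{eq:Kummer} lands in the group $\Hom(\Gal(L/K),\Z/\ell)$ of order $\ell$, so we are in case (ii) of Lemma~\ref{lem:index}. In particular $L/K$ is unramified, and a uniformizer $\varpi$ of $K$ is a uniformizer of $L$. Take $z\in A(L)\smallsetminus\phi B(L)$. The extension $L_z/L$ is unramified of degree $\ell$, so $\varpi$ is not a norm from $L_z$. By \eqref{eq:vanish},
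\[
0\ne\{\varpi,z\}_L=\{\varpi,N_{L/K}z\}_K\in S_L\cap S_K.\qedhere
\]
\end{proof}

Every generator of $M_\phi$ therefore lies in $S_k$, and $s_\phi$ maps $S_k$ isomorphically onto $H_\phi$.
\end{proof}

\subsection*{Multiplication by $m$}

\begin{thm}\label{thm:symbol}
For every $m\ge1$, the map $s_m\colon M(A)/m\to H^2(k,\mu_m\otimes A[m])$ is bijective. Consequently,
\[
M(A)/m\simeq K(k;\Gm,A)/m\simeq A[m]_{G_k}.
\]
\end{thm}

\begin{proof}
The second assertion follows from the first by \textbf{(S1)} and \textbf{(L3)}. For the first, we may assume that $m$ is a power of a prime $\ell$.

\begin{claim}
Let $\phi\colon B\to A$ be an isogeny whose kernel is killed by $m$. If $G_k$ acts on $B[\phi]$ through an $\ell$-group, then $s_\phi$ is bijective.
\end{claim}

\begin{proof}
We use induction on $\deg\phi$, allowing $A$ to vary. Degree $1$ is trivial. Otherwise $B[\phi]$ has a quotient $\Z/\ell$, as does any non-zero finite abelian $\ell$-group on which an $\ell$-group acts. So $\phi$ factors as $B\xrightarrow{\beta}B'\xrightarrow{\alpha}A$, where $B'[\alpha]$ is generated by a point $t\in B'(k)$ of order $\ell$. The map $s_\alpha$ is bijective by Proposition~\ref{prop:prime}, and $s_\beta$ is bijective by induction.

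Tensor the exact sequence $0\to B[\beta]\to B[\phi]\xrightarrow{\beta}B'[\alpha]\to0$ with the free $\Z/m$-module $\mu_m$. Its cohomology sequence is the bottom row of
\[
\xymatrix@C=16mm{
k^\times\ar[r]^-{a\mapsto\{a,t\}_k}\ar@{->>}[d]_{a\mapsto\delta(a)\cup t}
& M_\beta\ar[r]^{\alpha}\ar[d]^{s_\beta}_{\simeq}
& M_\phi\ar@{->>}[r]\ar[d]^{s_\phi}
& M_\alpha\ar[d]^{s_\alpha}_{\simeq}\\
H^1(k,\mu_m\otimes B'[\alpha])\ar[r]^-{\partial}
& H_\beta\ar[r] & H_\phi\ar[r] & H_\alpha .
}
\]
The top row is exact at $M_\phi$ by definition. The left vertical map is the Kummer map $k^\times\to H^1(k,\mu_\ell)$, so it is surjective. The two squares on the right commute by the cocycle description of the Kummer maps. The left square commutes up to sign, since $\partial(\delta(a)\cup t)=-\delta(a)\cup\delta_\beta(t)$.

The two squares on the right show that $s_\phi$ is surjective. An element of $\Ker s_\phi$ dies in $M_\alpha$, so it is $\alpha(w)$ for some $w\in M_\beta$. Then $s_\beta(w)$ lies in the image of $\partial$, so $w=\{a,t\}_k$ for some $a\in k^\times$. Hence $\alpha(w)=\{a,\alpha(t)\}_k=0$.
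\end{proof}

Let $k'$ be the fixed field of a Sylow $\ell$-subgroup of $\Gal(k(A[m])/k)$. By the claim, $s_m$ is bijective over $k'$. On both the source and the target of $s_m$, restriction to $k'$ followed by the norm or corestriction is multiplication by $[k':k]$, which is prime to $m$. So $s_m$ over $k$ is a direct summand of $s_m$ over $k'$, and is bijective.
\end{proof}

\subsection*{Coinvariants}
From now on $A$ has dimension $g\ge1$ and satisfies \textbf{(Ord)} and \textbf{(Ram)}. Put
\[
\Phi=(\Z/p^N)^{\oplus g}\oplus\Abar(\F).
\]
Let $m\ge1$, and let $p^n$ be the largest power of $p$ dividing $m$. Reduction gives the connected--\'etale sequence of $G_k$-modules
\[
0\to W\to A[m]\xrightarrow{\ \pi\ }\Abar[m]\to0 .
\]
Since $\Abar$ is ordinary, $W\simeq\mu_{p^n}^{\oplus g}$ as a module over the inertia group (\cite[Lem.~4.26, Lem.~4.27]{Maz72}).

\begin{prop}\label{prop:coinv}
For every $m\ge1$, we have $A[m]_{G_k}\simeq\Phi/m$.
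\end{prop}

\begin{proof}
As a free $\Z/p^n$-module, $W$ is a direct summand of the abelian group $A[p^n]$, and hence of $A[m]$. Choose a retraction $\rho\colon A[m]\to W$ of abelian groups. Then
\[
f=(\rho\bmod p^N,\ \pi)\colon A[m]\to W/p^N\oplus\Abar[m]
\]
is surjective with kernel $p^NW$. By the definition of $N$, the group $G_k$ acts trivially on $A[m]/p^N\simeq A[p^{\min\{n,N\}}]$. So $f$ is $G_k$-equivariant, with the trivial action on $W/p^N$.

By \textbf{(Ram)}, the cyclotomic character takes a value $c\not\equiv1\pmod{p^{N+1}}$ at some element $\sigma$ of the inertia group. Then $p^NW\subset(c-1)W=(\sigma-1)W$, so the kernel of $f$ dies in $A[m]_{G_k}$. Therefore $f$ induces
\[
A[m]_{G_k}\simeq W/p^N\oplus\Abar[m]_{G_k}.
\]
The first summand is $(\Z/p^N)^{\oplus g}/m$. The second is the cokernel of $F-1$ on $\Abar[m]$, where $F$ is the Frobenius. Apply the snake lemma to multiplication by $m$ on Lang's exact sequence
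\[
0\to\Abar(\F)\to\Abar(\Fbar)\xrightarrow{F-1}\Abar(\Fbar)\to0 .
\]
Since $\Abar(\Fbar)$ is divisible, that cokernel is $\Abar(\F)/m$.
\end{proof}

\subsection*{Proof of the main theorem}

\begin{thm}\label{thm:main}
If $A$ satisfies \textbf{\textup{(Ord)}} and \textbf{\textup{(Ram)}}, then $K(k;\Gm,A)$ is the direct sum of a divisible group and the finite group
\[
K(k;\Gm,A)_\fin\simeq(\Z/p^N)^{\oplus g}\oplus\Abar(\F).
\]
\end{thm}

\begin{proof}
Put $\K=K(k;\Gm,A)$ and $e=\#\Phi$. Theorem~\ref{thm:symbol} and Proposition~\ref{prop:coinv} give $\K/m\simeq\Phi/m$ for all $m\ge1$. So the subgroups $me\K\subset e\K$ both have index $e$ in $\K$, and they coincide. Thus $e\K$ is divisible, and hence a direct summand. It contains every divisible subgroup of $\K$, and $\K/e\K\simeq\Phi$.
\end{proof}

Taking $A=J$ and using \textbf{(S2)} gives the statement for curves.

\begin{cor}\label{cor:main}
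Let $X$ be a smooth, projective and geometrically connected curve of genus $g\ge1$ over $k$ with $X(k)\ne\emptyset$. If its Jacobian $J$ satisfies \textbf{\textup{(Ord)}} and \textbf{\textup{(Ram)}}, then
\[
V(X)_\fin\simeq(\Z/p^N)^{\oplus g}\oplus\Jbar(\F),\qquad N=\max\{\,n\mid J[p^n]\subset J(k)\,\}.
\]
\end{cor}

\end{document}
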